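\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PC}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mix}[1]{\left\|#1\right\|_{\mathrm{mix}}}

\title[Amenable groups of isometries of an $L^p$-space]{Banach algebras generated by an amenable group of isometries of an $L^p$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in[1,\infty)\setminus\{2\}$ and let $G$ be a countable amenable group. We classify the Banach algebras generated by isometric representations of $G$ on $L^p$-spaces, up to isometric isomorphisms respecting the generators, and we determine when there is a contractive homomorphism of this kind between two of them. The case $G=\Z$ is due to Gardella and Thiel.

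The complete invariant is a closed set of characters of subgroups of $G$, stable under conjugation and extension. Every nonempty set of this type occurs, so the classification does not depend on $p$. For abelian groups the algebras are semisimple, and we compute the norm of the inverse of the Gelfand transform.

As an application, the quasi-regular representation on $\ell^p(G/H)$ is weakly contained in the one on $\ell^p(G/K)$ if and only if $H$ contains a limit of conjugates of $K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation $\pi$ of a discrete group $G$ by invertible isometries of a Banach space defines a seminorm $f\mapsto\|\pi(f)\|$ on the group ring $\C[G]$, and the closed algebra generated by $\pi(G)$ is the corresponding completion. For Hilbert spaces, the comparison of these seminorms is the theory of weak containment. For $L^p$-spaces, the completions are algebras of $p$-pseudofunctions in the sense of Runde \cite{Run}, and $L^p$-operator algebras in the sense of Phillips \cite{Phi}. We denote them by $F^p(\pi)$.

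Gardella and Thiel \cite{GT} determined these algebras for $G=\Z$ and $p\neq2$. They attach to an invertible isometry a sequence of closed subsets of the circle, its spectral configuration. They show that it determines the algebra (Theorem~5.18 in \cite{GT}), and that the algebra with its generator determines the saturation of the configuration (Corollary~3.13 in \cite{GT}). This description was used in \cite{GTq} to prove that $L^p$-operator algebras are not closed under quotients.

Here we prove both statements for all countable amenable groups. By Lamperti's theorem \cite{Lam}, a representation $\pi$ comes from an action on a measure space and a circle-valued cocycle. The cocycle restricts to a character on each stabilizer, and we let $\sigma(\pi)$ be the essential range of these characters. Our main result says that
\[\|\pi'(f)\|\leq\|\pi(f)\|\quad\text{for all } f\in\C[G]\]
if and only if every character in $\sigma(\pi')$ extends a character in $\sigma(\pi)$.

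That $\sigma(\pi)$ determines the norm is shown by adapting known methods: transference \cite{CW}, and the comparison of Koopman and quasi-regular representations carried out for $p=2$ by Dudko and Grigorchuk \cite{DG}. The new part is the converse, which recovers the stabilizers from the norm and is false for $p=2$. Earlier rigidity theorems for $p\neq2$ recover a group from the invertible isometries of an algebra \cite{GTi}, or a groupoid from a commutative $C^*$-subalgebra and its normalizers \cite{CGT,GG}. The algebra $F^p(\pi)$ need not contain any non-scalar multiplication operator, and our proof is instead based on norm estimates.

For $p=2$, weak equivalence of quasi-regular representations was studied by Bekka and Kalantar \cite{BK}. For amenable groups, Hume \cite{Hum} recently determined which of them weakly contain the regular representation, and asked about the comparison of two arbitrary ones. We settle the analogous question for every $p\neq2$; our methods do not apply to $p=2$.

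Section~2 introduces induced representations and contains two finite dimensional estimates. Section~3 is the technical core. There we construct elements of $\C[G]$ which are large in a given induced representation, and small in all those whose stabilizers are uniformly far from being contained in the inducing subgroup, or carry the wrong character (Theorem~\ref{thm:sep}). In Section~4 we define spectral configurations over $G$ and classify their algebras. Theorem~\ref{thm:index} also gives a quantitative obstruction to homomorphisms that are merely bounded. The main result is Theorem~\ref{thm:main} in Section~5, and Corollary~\ref{cor:abelian} treats the Gelfand transform for abelian groups. Section~6 contains the application to quasi-regular representations.

The difference between $p=2$ and the other exponents is already visible for finite groups.

\begin{eg}
Let $K$ be a subgroup of order two in the alternating group $A_4$. Every irreducible representation of $A_4$ has a nonzero $K$-fixed vector, so $\ell^2(A_4/K)$ and $\ell^2(A_4)$ induce the same norm on $\C[A_4]$. By Theorem~\ref{thm:quasi}, the norms induced by $\ell^p(A_4/K)$ and $\ell^p(A_4)$ differ for every $p\neq2$.
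\end{eg}

Unless we say otherwise, $G$ is a countable amenable group, $p\in[1,\infty)\setminus\{2\}$, and
\[\theta=\left|\tfrac1p-\tfrac12\right|.\]
Representations are by invertible isometries of nonzero complex $L^p$-spaces, and unmarked norms refer to the exponent $p$. A homomorphism between two completions of $\C[G]$ is \emph{canonical} if it is continuous and sends $g$ to $g$ for all $g\in G$. Probability measures on $G$ are finitely supported and are regarded as elements of $\C[G]$. For a function $\zeta$ on a $G$-set, we put $(g\zeta)(y)=\zeta(g^{-1}y)$.

\section{Induced representations on $\ell^p$-spaces}

\begin{df}
A \emph{partial character} of $G$ is a function $\chi\colon G\to S^1\cup\{0\}$ whose support $H_\chi$ is a subgroup on which $\chi$ is multiplicative. The set $\PC(G)$ of partial characters is compact and metrizable under pointwise convergence, and $G$ acts on it by conjugation. We write $\psi\leq\chi$ if $H_\psi\subseteq H_\chi$ and $\chi=\psi$ on $H_\psi$.
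\end{df}

A representation $\pi$ on $\ell^p(Y)$ is \emph{monomial} if $Y$ is a $G$-set and $\pi(g)\delta_y\in S^1\delta_{gy}$ for all $g$ and $y$. The same matrices then define a representation for every exponent. Each $y\in Y$ has an \emph{isotropy character} $\chi_y(g)=(\pi(g)\delta_y)(y)$, supported on its stabilizer, and the map $y\mapsto\chi_y$ is equivariant.

Given $\chi\in\PC(G)$, let $x_0$ be the trivial coset in $G/H_\chi$, and choose coset representatives $s_x$ with $s_{x_0}=1$. The \emph{induced representation} on $\ell^p(G/H_\chi)$ is
\[\rho_\chi(g)\delta_x=\chi(s_{gx}^{-1}gs_x)\delta_{gx}.\]
We abbreviate $\delta_{x_0}$ to $\delta$. The restriction of a monomial representation to the orbit of $y$ is isometrically equivalent to $\rho_{\chi_y}$.

\begin{lemma}\label{lma:local}
Let $\pi$ be a representation and let $\chi\in\PC(G)$. Suppose that for every finite $F\subseteq G$ and every $\ep>0$, there is a unit vector $\xi$ such that
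\[\|\pi(g)\xi-\chi(g)\xi\|\leq\ep\ \text{ for } g\in F\cap H_\chi,\qquad \xi\cdot\pi(g)\xi=0\ \text{ for } g\in F\setminus H_\chi.\]
Then $\|\rho_\chi(f)\|\leq\|\pi(f)\|$ for all $f\in\C[G]$.
\end{lemma}
\begin{proof}
Let $a\in\C[G]$. If $F$ is large enough, then $\pi(a)\xi$ is within $\ep\|a\|_1$ of $\sum_x(\rho_\chi(a)\delta)(x)\pi(s_x)\xi$. This is a sum of disjointly supported vectors, and its norm is $\|\rho_\chi(a)\delta\|$. Applying this to $a$ and $fa$, we get $\|\rho_\chi(fa)\delta\|\leq\|\pi(f)\|\,\|\rho_\chi(a)\delta\|$. The vectors $\rho_\chi(a)\delta$ are dense.
\end{proof}

\begin{lemma}\label{lma:extend}
If $\psi\leq\chi$, then $\|\rho_\chi(f)\|\leq\|\rho_\psi(f)\|$ for all $f\in\C[G]$.
\end{lemma}
\begin{proof}
Put $H=H_\chi$ and $K=H_\psi$. The unit vectors $v_{hK}=\overline{\chi(h)}\rho_\psi(h)\delta$, for $hK\in H/K$, are well defined and disjointly supported, and $\rho_\psi(h)v_x=\chi(h)v_{hx}$ for $h\in H$. Since $H$ is amenable, there are almost $H$-invariant probability measures $m$ on $H/K$. Apply Lemma~\ref{lma:local} to the vectors $\sum_xm(x)^{1/p}v_x$.
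\end{proof}

The next estimate is an instance of the classical fourth moment method.

\begin{lemma}\label{lma:unitary}
Let $p<2$ and suppose that $n=[G:H_\chi]$ is finite. Then there is $v\in\C[G]$ with $\|v\|_{C^*(G)}\leq1$ and $\|\rho_\chi(v)\delta\|>(n/2)^\theta$.
\end{lemma}
\begin{proof}
The algebra $\rho_\chi(\C[G])$ is a $C^*$-subalgebra of $M_n$, isomorphic to some $\bigoplus_iM_{d_i}$. Its open unit ball is the image of that of $C^*(G)$. It therefore suffices to find a unitary $u$ in it with $\|u\delta\|>(n/2)^\theta$.

Let $u$ be Haar distributed, fix $x\in G/H_\chi$, and put $Z=(u\delta)(x)$. Multiplying $u$ on the left by $\rho_\chi(g)$ shows that the law of $|Z|$ does not depend on $x$, so $\E|Z|^2=1/n$. We claim that
\begin{equation}\label{eq:fourth}
\E|Z|^4\leq2(\E|Z|^2)^2.
\end{equation}
The variable $Z$ is a sum of independent rotation invariant variables, one for each matrix block. Inequality \eqref{eq:fourth} passes to such sums, so we consider one block, of size $d$. The case $d=1$ is clear. For $d\geq2$, the singular value decomposition reduces us to $Z'=\sum_j\alpha_jU_{jj}$, with $\alpha_j\geq0$ and $U$ a Haar unitary in $M_d$. We have
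\[\E|U_{11}|^2=\frac1d,\qquad\E|U_{11}|^4=\frac2{d(d+1)},\qquad\E|U_{11}U_{22}|^2=\frac1{d^2-1};\]
see Section~4.2 in \cite{HP}. Using invariance under diagonal unitaries, we obtain
\[\E|Z'|^4=\frac2{d^2-1}\Big(\big(\textstyle\sum_j\alpha_j^2\big)^2-\frac1d\sum_j\alpha_j^4\Big)\displaystyle\leq\frac2{d^2}\big(\textstyle\sum_j\alpha_j^2\big)^2=2(\E|Z'|^2)^2,\]
which proves the claim.

H\"older's inequality $\E|Z|^2\leq(\E|Z|^p)^{2/(4-p)}(\E|Z|^4)^{(2-p)/(4-p)}$ now gives $\E|Z|^p\geq2^{-p\theta}n^{-p/2}$. If equality held, then $|Z|$ would take at most two values. As the unitary group is connected, $|Z|$ would be constant, and then $\E|Z|^p=n^{-p/2}$. So the inequality is strict, and summing over $x$ yields $\E\|u\delta\|^p>(n/2)^{p\theta}$.
\end{proof}

We also need two families of matrices. The second is built from a pair of mutually unbiased bases.

\begin{lemma}\label{lma:matrices}
Let $p<2$. For every $l\geq1$ there is an $l\times l$ matrix $W$ with entries in $S^1$ and $\|W\|^p\leq l$. If $l$ is a power of $2$, there is an $l\times2l$ matrix $W$ with entries in $S^1$ and $\|W\|^p\leq l(1+l^{-\theta})$.
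\end{lemma}
\begin{proof}
The Fourier matrix satisfies $\|Wz\|_p\leq l^\theta\|Wz\|_2=l^{1/p}\|z\|_2\leq l^{1/p}\|z\|_p$.

For the second assertion, let $U_1,U_2\in M_l$ be tensor powers of $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\i&-i\end{smallmatrix}\right)$, and put $W=\sqrt l\,(U_1\ U_2)$. The unitary $U_1^*U_2$ has entries of modulus $l^{-1/2}$. By interpolation, its norm from $\ell^p_l$ to the dual of $\ell^p_l$ is at most $l^{-\theta}$. For $z=(z_1,z_2)$ we get
\[\|U_1z_1+U_2z_2\|_2^2\leq\|z_1\|_p^2+\|z_2\|_p^2+2l^{-\theta}\|z_1\|_p\|z_2\|_p\leq(1+l^{-\theta})\|z\|_p^2,\]
and $\|Wz\|_p\leq l^{1/p}\|U_1z_1+U_2z_2\|_2$.
\end{proof}

\section{Separating elements in the group ring}

In this section $1\leq p<2$. We fix $\chi\in\PC(G)$, and write $H=H_\chi$, $X=G/H$ and $\rho=\rho_\chi$. We also fix a monomial representation $\pi$ on $\ell^p(Y)$ and an integer $N\geq2$.

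\begin{df}\label{df:sep}
We say that $\pi$ is \emph{$N$-separated} from $\chi$ if there is a finite set $F\subseteq G$ with the following property. For every $y\in Y$ there is a probability measure $\kappa_y$ on $\{g\in F\colon gy=y\}$ such that
\[a_y=\sum_g\kappa_y(g)\overline{\chi_y(g)}\,g\qquad\text{satisfies}\qquad\|\rho(a_y)\delta\|_\infty\leq\frac1N.\]
\end{df}

We assume this condition throughout the section. The goal is to find $f\in\C[G]$ with
\begin{equation}\label{eq:goal}
\|\rho(f)\delta\|>(N/2)^\theta\,\|\pi(f)\|.
\end{equation}
We may replace $G$ by the subgroup generated by $F$, and $X$ by the orbit of $x_0$ under this subgroup. So we assume that $G$ is finitely generated.

For a nonempty finite set $S\subseteq H$, put $P_S=|S|^{-1}\sum_{h\in S}\overline{\chi(h)}\,h$. Note that $\rho(P_S)\delta=\delta$.

\begin{prop}\label{prop:finite}
If $X$ is finite, then some $f\in\C[G]$ satisfies \eqref{eq:goal}.
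\end{prop}
\begin{proof}
Put $n=|X|$ and take $v$ from Lemma~\ref{lma:unitary}. Let $S$ run through a two-sided F{\o}lner sequence of $G$, and put $P=P_{S\cap H}$ and $f=vP$. Left invariance gives $|S\cap H|/|S|\to1/n$. Right invariance then gives $\langle Pg,P\rangle_{\ell^2(G)}=(\chi(g)+o(1))n/|S|$ for each $g\in G$. Since $\chi(g)=\langle\rho(g)\delta,\delta\rangle$ and $\|\rho(a_y)\delta\|_1\leq1$, we have, uniformly in $y$,
\[\|Pa_y^*\|_2^2=\langle Pa_y^*a_y,P\rangle=\big(\|\rho(a_y)\delta\|_2^2+o(1)\big)\frac n{|S|}\leq\Big(\frac1N+o(1)\Big)\frac n{|S|}.\]
As $\pi(a_y^*)\delta_y=\delta_y$, it follows that
\[\|\pi(f)\delta_y\|_1\leq\|vPa_y^*\|_1\leq|\supp(v)SF^{-1}|^{1/2}\,\|Pa_y^*\|_2\leq(n/N)^{1/2}+o(1).\]
This bounds the norm of $\pi(f)$ on $\ell^1(Y)$. Its norm on $\ell^2(Y)$ is at most one, so $\|\pi(f)\|\leq(n/N)^\theta+o(1)$ by the Riesz--Thorin theorem. On the other hand, $\|\rho(f)\delta\|=\|\rho(v)\delta\|>(n/2)^\theta$, and this number does not depend on $S$.
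\end{proof}

When $X$ is infinite, we first obtain the desired estimate on average over a family of elements with random signs. We then fold this family into a bounded number of elements. Finally we add up such elements over many scales, in such a way that their images of any given vector are nearly disjoint.

Let $\mu$ be a probability measure on $G$, let $m$ be its image under $s\mapsto sx_0$, and put $A=\supp(m)$. For $x\in A$ and $\omega\in\{\pm1\}^A$, define
\[e_x=\frac1{m(x)}\sum_s\mu(s)\,\overline{(\rho(s)\delta)(x)}\,s,\qquad b_\omega=\sum_{x\in A}\omega_x\,m(x)^{1/p}e_x.\]
Then $\|e_x\|_1=1$ and $\rho(e_x)\delta=\delta_x$, and the coefficients of $b_\omega$ have modulus at most one. For $\xi\in\ell^p(Y)$, put
\[Q_\mu(\xi)=\big(\E_\omega\|\pi(b_\omega)\xi\|^p\big)^{1/p},\]
where $\omega$ is uniformly distributed.

For a function $K$ on $X\times Y$, set $\mix{K}=\sum_{z\in Y}\|K(\cdot,z)\|_{2/p}\leq\|K\|_1$. We will use the inequality
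\begin{equation}\label{eq:interp}
\|v\|_{2/p}\leq\|v\|_1^{1-p\theta}\,\|v\|_\infty^{p\theta}\qquad(v\in\ell^1(X)).
\end{equation}
Put $K_y=\sum_s\mu(s)\,\overline{\rho(s)\delta}\otimes\pi(s)\delta_y$, so that $|K_y(x,z)|\leq\mu\{s\colon sx_0=x,\ sy=z\}$.

\begin{lemma}\label{lma:Q}
For all $\xi\in\ell^p(Y)$, we have
\begin{enumerate}
\item $Q_\mu(\xi)^p\leq\big\|\sum_y|\xi(y)|^p|K_y|\big\|_{\mathrm{mix}}\leq\|\xi\|^p$;
\item $Q_\mu(\xi)^p\leq\big(N^{-p\theta}+\max_{g\in F}\|\mu g-\mu\|_1\big)\|\xi\|^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). We have $m(x)(\pi(e_x)\xi)(z)=\sum_yK_y(x,z)\xi(y)$ and $\sum_y|K_y(x,z)|\leq m(x)$. By H\"older's inequality,
\[m(x)|(\pi(e_x)\xi)(z)|^p\leq\sum_y|K_y(x,z)|\,|\xi(y)|^p.\]
For scalars $v_x$ we have $\E_\omega|\sum_x\omega_xv_x|^p\leq(\sum_x|v_x|^2)^{p/2}=\|(|v_x|^p)_x\|_{2/p}$. Applying this at every $z$ gives the first inequality. The second holds because $\|K_y\|_1\leq1$.

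(2). By (1), it is enough to bound $\mix{K_y}$. Replacing $\mu$ by $\mu\kappa_y$ changes $K_y$ by at most $\max_{g\in F}\|\mu g-\mu\|_1$ in $\ell^1$-norm, and turns it into
\[\sum_s\mu(s)\,\overline{\rho(sa_y)\delta}\otimes\pi(s)\delta_y.\]
The mixed norm of this function is at most $\|\rho(a_y)\delta\|_{2/p}$, which is at most $N^{-p\theta}$ by \eqref{eq:interp}.
\end{proof}

\begin{df}
Let $B\subseteq G$ and $M\geq1$. A set $E\subseteq Y$ is \emph{$(B,M)$-thin} if for every $z\in Y$, the set $\{gx_0\colon g\in B,\ z\in gE\}$ has at most $M$ elements.
\end{df}

Every vector splits into a part with thin support and a part on which $Q_\mu$ is small. It is essential that the constant $M_0$ below does not depend on $B$. The averaging in the proof is borrowed from the Hunt--Stein theorem in statistics \cite{LR}.

\begin{lemma}\label{lma:thin}
For every $\ep>0$ there is $M_0\geq1$ with the following property. Given a finite set $B\subseteq G$ and $\beta>0$, there is a probability measure $\mu$ with $\|\mu g-\mu\|_1\leq\beta$ for $g\in B$, such that every $\xi\in\ell^p(Y)$ with $\|\xi\|\leq1$ admits a function $\phi\colon Y\to[0,1]$ satisfying:
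\begin{enumerate}
\item $\supp(\phi)$ is $(B,M_0)$-thin;
\item $\|h\phi-\phi\|_\infty\leq\beta$ for all $h\in B\cap H$;
\item $Q_\mu(\xi')\leq\ep$ whenever $|\xi'|\leq(1-\phi)|\xi|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\alpha\in(0,1)$ with $2\alpha+\alpha^{p\theta}\leq\ep^p$, and put $M_0=2/\alpha^2$. Choose $\mu$ with $\|\mu g-\mu\|_1\leq\alpha\min(\beta,1/2)$ for $g\in B$. Given $\xi$, define
\[\Lambda(x,z)=\sum_{s\colon sx_0=x}\mu(s)|\xi(s^{-1}z)|^p,\qquad Z=\Big\{(x,z)\colon\Lambda(x,z)>\alpha\sum_{x'}\Lambda(x',z)\Big\},\]
and $w(x,y)=\mu\{s\colon(sx,sy)\in Z\}$. For each $z$, at most $1/\alpha$ points $x$ satisfy $(x,z)\in Z$. Hence
\[\sum_xw(x,y)\leq1/\alpha,\qquad\text{and also}\qquad|w(gx,gy)-w(x,y)|\leq\|\mu g-\mu\|_1.\]
Put $\phi(y)=\min\{1,\max\{0,\alpha^{-1}w(x_0,y)-1\}\}$. Then (2) holds. If $g\in B$ and $z\in g\supp(\phi)$, then $w(gx_0,z)\geq\alpha/2$, and (1) follows.

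Let $\xi'$ be as in (3), and define $\Lambda'\leq\Lambda$ using $\xi'$ in place of $\xi$. We have $w(x_0,\cdot)<2\alpha$ on the support of $\xi'$. By Lemma~\ref{lma:Q}(1) and \eqref{eq:interp},
\[Q_\mu(\xi')^p\leq\|\Lambda'1_Z\|_1+\mix{\Lambda1_{Z^c}}\leq\sum_y|\xi'(y)|^pw(x_0,y)+\alpha^{p\theta}\leq\ep^p.\qedhere\]
\end{proof}

The folding step is a variant of the Rudin--Shapiro recursion \cite{Rud}, in which the number of components decreases.

\begin{lemma}\label{lma:fold}
Let $\ep>0$, and let $k\geq2$ be a power of $2$ with
\begin{equation}\label{eq:k}
\prod_{i\geq0}\big(1+(2^ik)^{-\theta}\big)\leq1+\ep.
\end{equation}
Let $\mu$ be a probability measure on $G$ and let $L\geq1$. There are disjoint finite alphabets $D_1,D_2,\ldots$, sets of formal words $T_i=D_{q_i}\cdots D_2D_1$ with $0<q_1<\cdots<q_{k-1}$, and for each word $t$ a scalar $c_t\in S^1$ and a sign pattern $\omega(t)$, such that:
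\begin{enumerate}
\item $|T_1|\geq L$, and $|T_{i+1}|\geq L|T_i|$ for $i<k-1$;
\item whichever elements of $G$ are substituted for the letters, the elements
\[f_i=(k|T_i|)^{-1/p}\sum_{t\in T_i}c_t\,t\,b_{\omega(t)}\]
satisfy $\sum_{i=1}^{k-1}\|\pi(f_i)\xi\|^p\leq(1+\ep)Q_\mu(\xi)^p$ for all $\xi\in\ell^p(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a list $(v_1,\ldots,v_l)$, an $l'\times l$ matrix $W$ from Lemma~\ref{lma:matrices}, and a new alphabet $\{d_1,\ldots,d_l\}$, one step of the recursion produces the list
\[v_i'=(l')^{-1/p}\sum_{j=1}^lW_{ij}\,d_jv_j\qquad(1\leq i\leq l').\]
Applying $W$ at each point of $Y$, we see that
\[\sum_i\|\pi(v_i')\xi\|^p\leq\frac{\|W\|^p}{l'}\sum_j\|\pi(v_j)\xi\|^p.\]

Start with a list whose length $l\geq k$ is a power of $2$, in which each of the elements $l^{-1/p}b_\omega$ appears equally often. For this list the sum above is $Q_\mu(\xi)^p$. Halve the length repeatedly with the rectangular matrices, until it equals $k$. By \eqref{eq:k}, the sum grows by a factor of at most $1+\ep$. Throughout this process, an entry of a list of length $l$ has the form $(l|T|)^{-1/p}\sum_{t\in T}c_t\,t\,b_{\omega(t)}$, where $T$ is the product of the alphabets used so far.

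From now on use only square matrices. Such a step does not increase the sum, preserves the normalization $(k|T|)^{-1/p}$, and multiplies $|T|$ by the length of the list. For $i=1,\ldots,k-1$, perform a positive number of square steps, large enough for (1), and then remove one entry from the list and call it $f_i$. This is possible because the list has length $k-i+1\geq2$ during these steps.
\end{proof}

The letters will be chosen at random. Call a probability measure $\nu$ on $G$ \emph{$\eta$-spread} if $\nu\{g\colon gx=x'\}\leq\eta$ for all $x,x'\in X$. This property is preserved by inversion and by left and right translation. Consequently, if $t$ is a word in independent random letters and their inverses, in which some letter with an $\eta$-spread law occurs exactly once, then each event $tx=x'$ has probability at most $\eta$.

\begin{lemma}\label{lma:spread}
If $X$ is infinite, then $\eta$-spread measures exist for every $\eta>0$.
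\end{lemma}
\begin{proof}
Let $B$ be the ball of integer radius $r\geq2/\eta$ for a word metric on $G$, and choose $\nu$ with $\|b\nu-\nu\|_1\leq1/r$ for $b\in B$. The Schreier graph of $X$ is infinite and connected, so $|Bx'|\geq r$ for all $x'$. Thus for given $x$ and $x'$, some $b\in B$ has $\nu\{g\colon gx=bx'\}\leq1/r$. It follows that $\nu\{g\colon gx=x'\}\leq2/r$.
\end{proof}

\begin{prop}\label{prop:infinite}
If $X$ is infinite, then some $f\in\C[G]$ satisfies \eqref{eq:goal}.
\end{prop}
\begin{proof}
Fix $\ep\in(0,1)$ and a power of two $k\geq2$ satisfying \eqref{eq:k} and
\begin{equation}\label{eq:ep}
\tfrac k{k-1}(1+\ep)(N^{-p\theta}+\ep)<(2/N)^{p\theta}.
\end{equation}
Let $n$ be a large integer. Let $M_0$ be given by Lemma~\ref{lma:thin} with $1/n$ in place of $\ep$, and put $M=(n+1)M_0$.

\medskip\noindent\textbf{Step 1: the scales.}
Put $B_0=F\cup\{1\}$. We construct finite sets $B_0\subseteq B_1\subseteq\cdots\subseteq B_n$, and write $\beta_j=\ep/(6|B_j|)$. Stage $j$, for $1\leq j\leq n$, consists of the following choices.
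\begin{itemize}
\item Lemma~\ref{lma:thin}, applied to $B_{j-1}^{-1}B_{j-1}$ and $\beta_{j-1}$, gives a measure $\mu_j$. Let $S_j$ be its support, let $m_j$ be its image on $X$, and put $A_j=S_jx_0$.
\item Lemma~\ref{lma:fold}, applied to $\mu_j$ and $L_j=3(M|S_j|n^2k^2)^2$, gives sets of words $T_{j,i}$ in new letters, and elements $f_{j,i}$, for $1\leq i<k$.
\item Choose an $\eta_j$-spread measure $\nu_j$, where $|T_{j,k-1}|^2\eta_j^{1/4}\leq1/2$ and $\eta_j$ is small enough for Step~2.
\item Choose a finite symmetric set $R_j$ containing $B_{j-1}$, $S_j$, and all values taken by the words of stage $j$ when their letters range over $\supp(\nu_j)$. Put $B_j=R_j^4$.
\end{itemize}
Finally, obtain $\mu_{n+1}$ from $B_n^{-1}B_n$ and $\beta_n$ in the same way. No letter has been given a value so far.

\medskip\noindent\textbf{Step 2: the letters.}
Choose all letters independently, those of stage $j$ with law $\nu_j$. Consider the probability measures $\lambda_{j,i}=|T_{j,i}|^{-1}\sum_{t\in T_{j,i}}tm_j$ on $X$. We claim that the following hold simultaneously with positive probability.
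\begin{enumerate}
\item[(a)] The sets $tA_j$, for all $j$, $i$ and $t\in T_{j,i}$, are pairwise disjoint.
\item[(b)] If $i<i'$, $t_0\in T_{j,i}$ and $x\in A_j$, then the points $t^{-1}t_0x$, for $t\in T_{j,i'}$, are distinct.
\item[(c)] Let $l<j$, let $\lambda=\lambda_{j,i'}$, and let $t\neq t'$ in $T_{l,i}$. Let $d$ be the leftmost letter of $t$ that does not occur in $t'$, and let $\tau$ be the conditional law of $t$ given all letters other than $d$. With $\Phi(x)=\sum_g\tau(g)\lambda(gx)$, we have
\[\sum_{x\colon\Phi(x)>0}\frac{\lambda(tx)\lambda(t'x)}{\Phi(x)}\leq\eta_l^{-1/2}.\]
\end{enumerate}
A coincidence $tx=t'x'$ violating (a) involves some letter of the later stage $j$ exactly once, so it has probability at most $\eta_j$. We charge it to stage $j$. The same goes for a coincidence $t^{-1}t_0x=(t')^{-1}t_0x$ violating (b): the words $t$ and $t'$ use different letters from some alphabet, and one of these two letters is absent from $t_0$. The sum in (c) has conditional expectation at most one, since $\lambda$, $t'$ and $\Phi$ do not depend on $d$. So an instance of (c) fails with probability at most $\eta_l^{1/2}$, and we charge it to stage $l$.

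The number of events charged to stage $j$ depends only on $n$, $k$, and the numbers $|A_l|$ and $|T_{l,i}|$ for $l\leq j$. These are known when $\eta_j$ is chosen, so we can make the total probability of these events less than $1/n$. This proves the claim.

Fix values of the letters, in the supports of their laws, satisfying (a), (b) and (c). Choose a F{\o}lner set $S\subseteq H$ with $\|hP_S-\chi(h)P_S\|_1\leq\beta_n$ for $h\in B_n^{-1}B_n\cap H$. Put
\[f=\sum_{j,i}f_{j,i}\,P_S.\]
By (a), the functions $|\rho(f_{j,i})\delta|^p=\lambda_{j,i}/k$ have disjoint supports. Thus
\begin{equation}\label{eq:lower}
\|\rho(f)\delta\|^p=n(k-1)/k.
\end{equation}

\medskip\noindent\textbf{Step 3: splitting a vector.}
Let $\xi$ be the image of a unit vector under $\pi(P_S)$. Lemma~\ref{lma:thin} associates to $\xi$ one function for each of $\mu_1,\ldots,\mu_{n+1}$. Let $\phi_j$ be the maximum of those corresponding to $\mu_j,\ldots,\mu_{n+1}$, so that $\phi_1\geq\cdots\geq\phi_{n+1}$. For $1\leq j\leq n$, write
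\[\xi=\xi_j+(\phi_j-\phi_{j+1})\xi+(1-\phi_j)\xi,\qquad\text{where }\xi_j=\phi_{j+1}\xi.\]
We have $Q_{\mu_j}((1-\phi_j)\xi)\leq1/n$ and $\sum_j\|(\phi_j-\phi_{j+1})\xi\|^p\leq1$. Lemma~\ref{lma:fold} gives $\sum_i\|\pi(f_{j,i})\xi'\|\leq2kQ_{\mu_j}(\xi')$ for every $\xi'$. By Lemma~\ref{lma:Q}(1) and H\"older's inequality,
\begin{equation}\label{eq:error}
\sum_{j,i}\|\pi(f_{j,i})(\xi-\xi_j)\|\leq2k\big(n^{1-1/p}+1\big).
\end{equation}

Put $u_{j,i}=\pi(f_{j,i})\xi_j$. By Lemmas~\ref{lma:Q} and~\ref{lma:fold}, we have $\|u_{j,i}\|^p\leq2$ and
\begin{equation}\label{eq:diag}
\sum_{j,i}\|u_{j,i}\|^p\leq n(1+\ep)(N^{-p\theta}+\ep).
\end{equation}
The set $E_j=\supp(\xi_j)$ is $(B_j,M)$-thin. With $e_x$ formed from $\mu_j$, we have
\begin{equation}\label{eq:terms}
|u_{j,i}|\leq\sum_{t\in T_{j,i}}\sum_{x\in A_j}\lambda_{j,i}(tx)^{1/p}\,|\pi(te_x)\xi_j|.
\end{equation}
By (a) and thinness, at most $M$ terms of this sum are nonzero at any point of $Y$.

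\medskip\noindent\textbf{Claim:} If $u=u_{l,i}$ and $u'=u_{j,i'}$ with $(l,i)\neq(j,i')$, then
\[O(u,u'):=\sum_{z\in Y}|u(z)u'(z)|^{p/2}\leq(nk)^{-2}.\]
The next two steps prove the claim. Write $T=T_{l,i}$ and $T'=T_{j,i'}$.

\medskip\noindent\textbf{Step 4: the case $l=j$.}
We may assume that $i<i'$. By \eqref{eq:terms} and convexity,
\[|u'|^p\leq\frac M{|T'|}\sum_{t\in T'}\sum_s\mu_j(s)\,ts|\xi_j|^p.\]
Let $g\in TS_j$. By (b) and thinness, a point of $Y$ belongs to $t^{-1}gE_j$ for at most $M$ words $t\in T'$. Hence the sum of $|u'|^p$ over $gE_j$ is at most $M^2/|T'|$. The support of $u$ is covered by $|T||S_j|$ sets of the form $gE_j$. By the Cauchy--Schwarz inequality,
\[O(u,u')\leq\big(2|T||S_j|M^2/|T'|\big)^{1/2}\leq M(2|S_j|/L_j)^{1/2}\leq(nk)^{-2}.\]

\medskip\noindent\textbf{Step 5: the case $l<j$.}
Put $\lambda=\lambda_{j,i'}$. For $x\in X$, define functions on $Y$ by
\[\zeta_x=\max\{g|\xi_j|^p\colon g\in R_j^3,\ gx_0=x\},\qquad\zeta_x^*=\max\{g|\xi_j|^p\colon g\in B_j,\ gx_0=x\},\]
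where an empty maximum is zero. Then $g\zeta_x\leq\zeta^*_{gx}$ for $g\in R_j$, and at most $M$ of the functions $\zeta_x$ are nonzero at any point. For $h\in B_j^{-1}B_j\cap H$, the choice of $S$ and Lemma~\ref{lma:thin}(2) give $\big\|h|\xi_j|-|\xi_j|\big\|\leq2\beta_j$. So the vectors $g|\xi_j|$ that enter into $\zeta_x^*$ are within $2\beta_j$ of each other, and
\[\|\zeta_x^*\|_1\leq(1+2\beta_j|B_j|)^p\leq2.\]

Fix $s\in S_l$ and put $v(x)=\sum_{y\in sE_l}\zeta_x(y)\leq2$. Let $\tau$ be a positive measure on $R_l$. Since $E_l$ is $(B_l,M)$-thin, for every $x'\in X$ we have
\[\sum_g\tau(g)v(g^{-1}x')\leq\sum_{z\in Y}\zeta^*_{x'}(z)\,\tau\{g\colon z\in gsE_l\}\leq2M\max_{x}\tau\{g\colon gsx_0=x\}.\]
Averaging over $x'$ with respect to $\lambda$ gives
\begin{equation}\label{eq:frac}
\sum_xv(x)\sum_g\tau(g)\lambda(gx)\leq2M\max_x\tau\{g\colon gsx_0=x\}.
\end{equation}

For the counting measure on $T$, this and (a) yield $\sum_xv(x)\sum_{t\in T}\lambda(tx)\leq2M$. Now let $t\neq t'$ in $T$, and take $\tau$ and $\Phi$ as in (c). The measure $\tau$ is $\eta_l$-spread, so $\sum_xv(x)^2\Phi(x)\leq4M\eta_l$ by \eqref{eq:frac}. Moreover, $\Phi(x)>0$ whenever $\lambda(tx)>0$. By (c) and the Cauchy--Schwarz inequality,
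\[\sum_xv(x)\big(\lambda(tx)\lambda(t'x)\big)^{1/2}\leq2M^{1/2}\eta_l^{1/4}.\]
Since $|T|^2\eta_l^{1/4}\leq1/2$, we conclude that
\begin{equation}\label{eq:3M}
\sum_xv(x)\Big(\sum_{t\in T}\lambda(tx)^{1/2}\Big)^2\leq3M.
\end{equation}

For $t\in T$ we have $t^{-1}T'S_j\subseteq R_j^3$. As $p/2\leq1$, inequality \eqref{eq:terms} gives $|u'(ty)|^{p/2}\leq\sum_x(\lambda(tx)\zeta_x(y))^{1/2}$. For fixed $y$, at most $M$ values of $x$ contribute. By the Cauchy--Schwarz inequality and \eqref{eq:3M},
\[\sum_{y\in sE_l}\Big(\sum_{t\in T}|u'(ty)|^{p/2}\Big)^2\leq3M^2.\]
Finally, $|u|^{p/2}\leq|T|^{-1/2}\sum_{s\in S_l}\sum_{t\in T}ts|\xi_l|^{p/2}$. Therefore
\begin{align*}
O(u,u')&\leq|T|^{-1/2}\sum_{s\in S_l}\sum_{y\in sE_l}|\xi_l(s^{-1}y)|^{p/2}\sum_{t\in T}|u'(ty)|^{p/2}\\
&\leq|S_l|M(3/L_l)^{1/2}=(nk)^{-2},
\end{align*}
and the claim is proved.

\medskip\noindent\textbf{Step 6: conclusion.}
We have $|\sum u_{j,i}|^p\leq(\sum|u_{j,i}|^{p/2})^2$ pointwise. By the claim, $\|\sum u_{j,i}\|^p\leq\sum\|u_{j,i}\|^p+1$. Combining this with \eqref{eq:error} and \eqref{eq:diag}, we get
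\[\|\pi(f)\|\leq\big(n(1+\ep)(N^{-p\theta}+\ep)+1\big)^{1/p}+2k\big(n^{1-1/p}+1\big).\]
The number $k$ does not depend on $n$, and $1-1/p<1/p$. In view of \eqref{eq:ep} and \eqref{eq:lower}, inequality \eqref{eq:goal} holds when $n$ is large enough.
\end{proof}

Propositions~\ref{prop:finite} and~\ref{prop:infinite} together give the following.

\begin{thm}\label{thm:sep}
Let $G$ be a countable amenable group, let $p\in[1,2)$, and let $\pi$ be a monomial representation which is $N$-separated from $\chi\in\PC(G)$. Then there is $f\in\C[G]$ with $\|\rho_\chi(f)\|>(N/2)^\theta\|\pi(f)\|$.
\end{thm}

\section{Spectral configurations over a group}

We return to an arbitrary exponent $p\in[1,\infty)\setminus\{2\}$. The terminology below is taken from \cite{GT}.

\begin{df}
A \emph{spectral configuration} over $G$ is a nonempty, closed, conjugation invariant subset $\sigma$ of $\PC(G)$. We denote by $F^p(\sigma)$ the Hausdorff completion of $\C[G]$ for the seminorm
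\[\|f\|_\sigma=\sup_{\chi\in\sigma}\|\rho_\chi(f)\|.\]
The \emph{saturation} of $\sigma$ is $\widetilde\sigma=\{\chi\in\PC(G)\colon\psi\leq\chi\text{ for some }\psi\in\sigma\}$, and $\sigma$ is \emph{saturated} if $\sigma=\widetilde\sigma$. The \emph{order} of $\sigma$ is $\ord(\sigma)=\sup_{\chi\in\sigma}[G:H_\chi]$.
\end{df}

The relation $\leq$ is closed and $\sigma$ is compact, so $\widetilde\sigma$ is again a spectral configuration.

\begin{eg}
Let $G=\Z$. Given $\sigma$, let $\sigma_n\subseteq S^1$ consist of the $n$-th roots of the numbers $\chi(n)$, for $\chi\in\sigma$ with $H_\chi=n\Z$. Let $\sigma_\infty$ be $S^1$ if $1_{\{0\}}\in\sigma$, and empty otherwise. This is a spectral configuration in the sense of \cite{GT}, with the same algebra. If $\ord(\sigma)=\infty$, then $1_{\{0\}}\in\sigma$ because $\sigma$ is closed, so $\widetilde\sigma=\PC(\Z)$. This accounts for the dichotomy in Theorem~3.5 of \cite{GT}.
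\end{eg}

\begin{thm}\label{thm:index}
Let $\sigma$ be a spectral configuration, let $\chi\in\PC(G)$, and let $C\geq1$. Suppose that $\|\rho_\chi(f)\|\leq C\|f\|_\sigma$ for all $f\in\C[G]$. Then there is $\psi\in\sigma$ which agrees with $\chi$ on $H_\psi\cap H_\chi$ and satisfies
\[[H_\psi:H_\psi\cap H_\chi]<2C^{1/\theta}.\]
\end{thm}
\begin{proof}
The matrix of $\rho_\psi(f^*)$ is the conjugate transpose of that of $\rho_\psi(f)$. Hence neither the hypothesis nor $\theta$ changes when $p$ is replaced by its conjugate exponent, and we may assume that $p<2$.

Let $N$ be the least integer with $N\geq2C^{1/\theta}$, and suppose that the conclusion fails. For each $\psi\in\sigma$, we find a probability measure $\kappa$ such that all $\psi'$ near $\psi$ satisfy
\begin{equation}\label{eq:witness}
\supp(\kappa)\subseteq H_{\psi'}\qquad\text{and}\qquad\Big\|\sum_g\kappa(g)\overline{\psi'(g)}\rho_\chi(g)\delta\Big\|_\infty\leq\frac1N.
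\end{equation}
If the index in the statement is at least $N$, let $\kappa$ be uniform on $N$ elements of $H_\psi$ lying in distinct left cosets of $H_\chi$. Otherwise there is $h\in H_\psi\cap H_\chi$ with $\psi(h)\neq\chi(h)$, and we take $\kappa=\frac1L\sum_{l=1}^Lh^l$ with $L$ large. In this case the norm in \eqref{eq:witness} is at most $2/(L|\psi'(h)-\chi(h)|)$.

By compactness, finitely many measures $\kappa$ suffice for all of $\sigma$. The isotropy characters of $\pi=\bigoplus_{\psi\in\sigma}\rho_\psi$ belong to $\sigma$, so $\pi$ is $N$-separated from $\chi$. Theorem~\ref{thm:sep} gives $f$ with $\|\rho_\chi(f)\|>(N/2)^\theta\|f\|_\sigma\geq C\|f\|_\sigma$, a contradiction.
\end{proof}

\begin{cor}\label{cor:classif}
For spectral configurations $\sigma$ and $\tau$, the following are equivalent:
\begin{enumerate}
\item We have $\widetilde\tau\subseteq\widetilde\sigma$.
\item There is a canonical contractive homomorphism $F^p(\sigma)\to F^p(\tau)$.
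\end{enumerate}
\end{cor}
\begin{proof}
Lemma~\ref{lma:extend} shows that (1) implies (2). Assume (2), and apply Theorem~\ref{thm:index} with $C=1$ to $\chi\in\tau$. The resulting index is one, so $\psi\leq\chi$. Thus $\tau\subseteq\widetilde\sigma$, which gives (1).
\end{proof}

\section{$L^p$-operator algebras generated by a group of isometries}

Let $\pi$ be a representation of $G$ on a separable $L^p$-space, and let $F^p(\pi)$ be the norm closure of $\pi(\C[G])$. We may take the space to be $L^p(\Omega,\nu)$ for a standard Borel probability space $(\Omega,\nu)$.

By Lamperti's theorem (\cite{Lam}; see Theorem~4.4 in \cite{GT}), an isometric isomorphism between two such spaces is the product of a unimodular multiplication operator and the isometry induced by a nonsingular isomorphism of the measure spaces, and both factors are essentially unique. As $G$ is countable, after discarding a null set we obtain a nonsingular Borel action of $G$ on $\Omega$, and Borel cocycles $c\colon G\times\Omega\to S^1$ and $D\colon G\times\Omega\to(0,\infty)$, such that
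\[(\pi(g)\xi)(gy)=c(g,y)D(g,y)^{-1/p}\xi(y).\]
Here $D$ is the Radon--Nikodym cocycle, so that $\int D(g,y)\zeta(gy)\,d\nu(y)=\int\zeta\,d\nu$ for $\zeta\in L^1(\nu)$. We may also assume that $D(g,y)=1$ whenever $gy=y$. Let $\chi_y\in\PC(G)$ be the restriction of $c(\cdot,y)$ to the stabilizer of $y$.

\begin{df}
The \emph{spectral configuration of $\pi$}, denoted $\sigma(\pi)$, is the essential range of the map $y\mapsto\chi_y$.
\end{df}

This set is conjugation invariant because the map is equivariant. Another application of Lamperti's theorem shows that it does not depend on the choice of $(\Omega,\nu)$.

\begin{prop}\label{prop:norm}
We have $\|\pi(f)\|=\|f\|_{\sigma(\pi)}$ for all $f\in\C[G]$.
\end{prop}
\begin{proof}
For the lower bound we argue as in \cite{DG}. Let $\chi\in\sigma(\pi)$, let $F\subseteq G$ be finite, and let $\ep\in(0,1)$. The set $\Omega_0$ of all $y$ with $|\chi_y(g)-\chi(g)|<\ep$ for $g\in F$ has positive measure. Its points are fixed by $F\cap H_\chi$ and moved by every element of $F\setminus H_\chi$. Fix a countable algebra of Borel sets that separates points. Each $y\in\Omega_0$ lies in a member of this algebra which misses $(F\setminus H_\chi)y$. The same member works for all $y$ in some set $E\subseteq\Omega_0$ of positive measure, and then $gE\cap E=\emptyset$ for $g\in F\setminus H_\chi$. Lemma~\ref{lma:local}, applied to the vectors $\nu(E)^{-1/p}1_E$, gives $\|\rho_\chi(f)\|\leq\|\pi(f)\|$.

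The upper bound is proved by transference. For $y\in\Omega$, define a monomial representation on $\ell^p(Gy)$ by $\pi_y(g)\delta_z=c(g,z)\delta_{gz}$. It is equivalent to $\rho_{\chi_y}$, so $\|\pi_y(f)\|\leq\|f\|_{\sigma(\pi)}$ for almost every $y$. The function $\Delta_y(gy)=D(g,y)$ is well defined on $Gy$. Given a probability measure $\mu$ on $G$ and $\xi\in L^p(\nu)$, put
\[(V_y\xi)(z)=\big(\mu\{s\colon sz=y\}\,\Delta_y(z)\big)^{1/p}\xi(z)\qquad(z\in Gy).\]
Then
\[\int\|V_y\xi\|^p\,d\nu(y)=\sum_s\mu(s)\int D(s^{-1},y)|\xi(s^{-1}y)|^p\,d\nu(y)=\|\xi\|^p.\]
By the cocycle identity, $\pi_y(g)^{-1}V_y\pi(g)\xi$ is given by the formula for $V_y\xi$ with $\mu g$ in place of $\mu$. Since $|a^{1/p}-b^{1/p}|^p\leq|a-b|$ for $a,b\geq0$, the same computation shows that
\[\int\|V_y\pi(g)\xi-\pi_y(g)V_y\xi\|^p\,d\nu(y)\leq\|\mu g-\mu\|_1\|\xi\|^p.\]
Hence $\|\pi(f)\|\leq\|f\|_{\sigma(\pi)}+\sum_g|f(g)|\,\|\mu g-\mu\|_1^{1/p}$. By amenability, the last sum can be made arbitrarily small.
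\end{proof}

We can now assemble the main result.

\begin{thm}\label{thm:main}
Let $G$ be a countable amenable group, let $p\in[1,\infty)\setminus\{2\}$, and let $\pi$ and $\pi'$ be representations of $G$ on separable $L^p$-spaces.
\begin{enumerate}
\item There is a canonical isometric isomorphism $F^p(\pi)\cong F^p(\sigma(\pi))$.
\item There is a canonical contractive homomorphism $F^p(\pi)\to F^p(\pi')$ if and only if $\widetilde\sigma(\pi')\subseteq\widetilde\sigma(\pi)$.
\item Every spectral configuration over $G$ is that of a representation on $\ell^p$.
\end{enumerate}
Thus $\pi\mapsto\widetilde\sigma(\pi)$ induces a bijection between the algebras $F^p(\pi)$, up to canonical isometric isomorphism, and the saturated spectral configurations over $G$.
\end{thm}
\begin{proof}
Part (1) is Proposition~\ref{prop:norm}, and (2) follows from (1) and Corollary~\ref{cor:classif}. For (3), take a dense sequence $(\chi_i)$ in $\sigma$, allowing repetitions. The isotropy characters of $\bigoplus_i\rho_{\chi_i}$ are the conjugates of the $\chi_i$, and their closure is $\sigma$.
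\end{proof}

Nonseparable spaces give no further algebras. Indeed, every representation has a separable invariant closed sublattice on which all the operators $\pi(f)$ keep their norms, and such a sublattice is an $L^p$-space.

\begin{rem}
For $p>1$, the conclusion of Theorem~\ref{thm:main} fails for every countable nonamenable group. The regular representation and the Koopman representation of the Bernoulli shift on $[0,1]^G$ both have configuration $\{1_{\{1\}}\}$. Every probability measure has norm one in the second. By Kesten's criterion and interpolation, some probability measure has norm less than one in the first.
\end{rem}

Suppose now that $G$ is abelian. For $\chi\in\PC(G)$, let $C_\chi\subseteq\widehat G$ be the coset of all characters extending $\chi$, and put $\overline\sigma=\bigcup_{\chi\in\sigma}C_\chi$. The next result extends Corollary~5.21 in \cite{GT} to countably many commuting isometries, and adds the exact constant.

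\begin{cor}\label{cor:abelian}
Let $G$ be abelian, let $\pi$ be as in Theorem~\ref{thm:main}, and put $\sigma=\sigma(\pi)$. Then $F^p(\pi)$ is semisimple, with maximal ideal space $\overline\sigma$. Its Gelfand transform $\Gamma$ is onto $C(\overline\sigma)$ if and only if $\ord(\sigma)<\infty$, and in that case
\[\|\Gamma^{-1}\|=\ord(\sigma)^{|1/p-1/2|}.\]
\end{cor}
\begin{proof}
The characters of $F^p(\sigma)$ are the $\gamma\in\widehat G$ with $|\rho_\gamma(f)|\leq\|f\|_\sigma$ for all $f$. By Corollary~\ref{cor:classif}, they form the set $\widehat G\cap\widetilde\sigma=\overline\sigma$.

Let $\chi\in\sigma$ and $\gamma\in C_\chi$. Then $\rho_\chi$ is equivalent to the product of $\gamma$ with the regular representation of $G/H_\chi$. In this model, $\rho_\chi(a)$ is a convolution operator whose entries are the Fourier coefficients of $\Gamma(a)|_{C_\chi}$. This holds for $a\in\C[G]$, and by continuity for all $a\in F^p(\sigma)$. So $\Gamma(a)=0$ forces $\|a\|_\sigma=0$, which proves semisimplicity.

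If $\Gamma$ is onto, then $\Gamma^{-1}$ is bounded, and Theorem~\ref{thm:index} for the configuration $\widehat G$ shows that $\ord(\sigma)$ is finite. Conversely, let $n=\ord(\sigma)<\infty$. Comparing the $p$-norm and the $2$-norm in dimension at most $n$ gives $\|a\|_\sigma\leq n^\theta\|\Gamma(a)\|_\infty$. The range of $\Gamma$ is dense by the Stone--Weierstrass theorem, so $\Gamma$ is onto and $\|\Gamma^{-1}\|\leq n^\theta$.

For the reverse inequality, choose $\chi\in\sigma$ with $[G:H_\chi]=n$. On $\Z_d$, convolution by $j\mapsto d^{-1/2}e^{\pi ij(j+d)/d}$ is unitary. Taking tensor products, we get a unitary convolution operator $u$ on $G/H_\chi$ whose entries have modulus $n^{-1/2}$. Looking at a column if $p<2$, and at a row if $p>2$, we see that $\|u\|\geq n^\theta$. By Tietze's theorem there is $a\in F^p(\sigma)$ with $\|\Gamma(a)\|_\infty=1$ and $\rho_\chi(a)=u$.
\end{proof}

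Applied to the regular representation of a finite abelian group, the corollary shows that the bound in Theorem~\ref{thm:index} is optimal up to the factor $2$.

\section{Application: weak containment of quasi-regular representations}

For a subgroup $H$ of $G$, let $\lambda_{G/H}$ be the quasi-regular representation on $\ell^p(G/H)$. It is induced from the partial character $1_H$. The topology that subgroups inherit from $\PC(G)$ in this way is the Chabauty topology.

\begin{thm}\label{thm:quasi}
Let $H$ and $K$ be subgroups of a countable amenable group $G$, and let $p\in[1,\infty)\setminus\{2\}$. The following are equivalent:
\begin{enumerate}
\item We have $\|\lambda_{G/H}(f)\|\leq\|\lambda_{G/K}(f)\|$ for all $f\in\C[G]$.
\item The subgroup $H$ contains a Chabauty limit of conjugates of $K$.
\end{enumerate}
\end{thm}
\begin{proof}
The configuration of $\lambda_{G/K}$ consists of the functions $1_L$, where $L$ is a limit of conjugates of $K$. Its saturation is closed and conjugation invariant, so it contains $\sigma(\lambda_{G/H})$ if and only if it contains $1_H$. Now apply Theorem~\ref{thm:main}.
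\end{proof}

By Lemma~\ref{lma:extend} and Proposition~\ref{prop:norm}, the algebra $F^p_\lambda(G)$ of the regular representation maps contractively to every $F^p(\pi)$. We finish by showing that for many groups, this map is isometric as soon as it is an isomorphism. For a related statement about quasi-regular representations when $p=2$, see Corollary~C in \cite{Hum}.

\begin{cor}
Let $\pi$ be as in Theorem~\ref{thm:main}. The canonical map $F^p_\lambda(G)\to F^p(\pi)$ is isometric if and only if $1_{\{1\}}\in\sigma(\pi)$. If $G$ has no nontrivial finite normal subgroup, this holds whenever the map is bounded below.
\end{cor}
\begin{proof}
The first assertion is a special case of Theorem~\ref{thm:main}. If the map is bounded below, Theorem~\ref{thm:index} gives $\psi\in\sigma(\pi)$ with $H_\psi$ finite. A finite conjugacy class of torsion elements generates a finite normal subgroup, by Dietzmann's lemma \cite{Rob}. So the nontrivial elements of $H_\psi$ have centralizers of infinite index.

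Let $F\subseteq G\setminus\{1\}$ be finite. The elements $g$ for which $gH_\psi g^{-1}$ meets $F$ form a finite union of cosets of these centralizers. By Neumann's lemma \cite{Neu}, a group is not a finite union of cosets of subgroups of infinite index. Hence some conjugate of $H_\psi$ misses $F$. It follows that $1_{\{1\}}$ is a limit of conjugates of $\psi$, and so it belongs to $\sigma(\pi)$.
\end{proof}

\end{document}
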